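\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{thm}[prop]{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{A density formula and Gaussian bounds for random vectors\\ with one Malliavin derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Nourdin--Viens formula expresses the density of a real random variable on Wiener space through its first Malliavin derivative. We extend it to random vectors of any dimension, still with a single derivative. The scalar weight of the original formula becomes the conditional expectation of a determinant, and a Lie bracket term, absent in dimension one, enters the exponent. We deduce upper and lower Gaussian bounds for the density of Lipschitz vectors, and apply them to the joint law of several maxima of a Gaussian process. We then show that the more obvious matrix version of the one-dimensional bounds is false, even when the matrix is almost surely close to the identity.
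\end{abstract}

{\small\noindent\textbf{Key words:} Malliavin calculus; density formula; random vectors; Gaussian bounds; suprema of Gaussian processes; Heisenberg group.

\medskip\noindent\textbf{Mathematics Subject Classification:} 60H07; 60G15.}

\section{Introduction}

Let $Y$ be a centered Gaussian process with continuous paths on a compact metric space, with covariance $K$. Given non-empty compact subsets $S_1,\ldots,S_d$, put
\begin{equation}\label{maxima}
Z_i=\max_{S_i}Y-E\big(\max_{S_i}Y\big),\qquad Z=(Z_1,\ldots,Z_d).
\end{equation}
For $d=1$, Nourdin and Viens \cite{NV} proved that if $0<\sigma_{\min}^2\le K\le\sigma_{\max}^2$, then $Z$ has a density $\rho$ with
\begin{equation}\label{NVbounds}
\frac{E|Z|}{2\sigma_{\max}^2}\,e^{-z^2/(2\sigma_{\min}^2)}\le\rho(z)\le\frac{E|Z|}{2\sigma_{\min}^2}\,e^{-z^2/(2\sigma_{\max}^2)}.
\end{equation}
A maximum is in general not twice differentiable, so it matters that their method uses only one Malliavin derivative. That method, however, rests on an ordinary differential equation and says nothing about joint densities. The present paper removes this restriction. Here is one consequence.

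\begin{prop}\label{maxprop}
Let $Z$ be given by (\ref{maxima}), and assume that
\begin{equation}\label{TP}
\Delta:=\min\big\{\det\big(K(s_i,t_j)\big)_{1\le i,j\le d}:\ s_i,t_i\in S_i\big\}>0 .
\end{equation}
Let $\sigma^2$ be the largest eigenvalue of the matrices $(K(t_i,t_j))$, $t_i\in S_i$, and let $\kappa=\Delta/\sigma^{2d}$. Then $Z$ has a density $\rho$ and, for almost all $z\in\R^d$,
\begin{equation}\label{bounds}
\frac{1}{C\sigma^d}\exp\Big(-\frac{|z|^2}{2\kappa\sigma^2}-\frac{d(d-1)|z|}{\kappa\sigma}\Big)\le\rho(z)\le\frac{C}{\sigma^d}\Big(1+\frac{|z|}{\sigma}\Big)^{d-1}\exp\Big(-\frac{|z|^2}{2\sigma^2}\Big),
\end{equation}
where $C$ depends only on $d$ and $\kappa$.
\end{prop}

For $d=1$ this is (\ref{NVbounds}) up to the value of the constants. Condition (\ref{TP}) holds for any disjoint intervals if $K(s,t)=e^{-(s-t)^2}$, and for short or well separated intervals in the case of fractional Brownian motion; see Section \ref{examples}.

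\medskip
We first review the closest work. The bounds (\ref{NVbounds}) come from the main theorem of \cite{NV}. If $Z\in\D^{1,2}$ is real and centered, and if $g(z)=E(\langle DZ,-DL^{-1}Z\rangle\,|\,Z=z)$ is bounded away from zero, that theorem gives
\begin{equation}\label{NVformula}
\rho(z)=\frac{E|Z|}{2g(z)}\exp\Big(-\int_0^z\frac{x\,dx}{g(x)}\Big).
\end{equation}
The quantity inside the expectation had been introduced by Nourdin and Peccati \cite{NP}. The published version of \cite{NV} shows that a density exists if and only if $g(Z)>0$, and that (\ref{NVformula}) then holds on the support. The formula has been applied to stochastic partial differential equations \cite{NQ}, and Dung \cite{Dung} has given a variant, for real variables in $\D^{2,4}$, which needs only a one-sided bound.

For vectors, Airault, Malliavin and Viens \cite{AMV} studied the conditional expectation $G(z)=E(\Gamma\,|\,Z=z)$ of the matrix $\Gamma$ defined in (\ref{Gamma}) below, and obtained partial differential equations for the density. The basic system is $\sum_j\partial_j(G_{ij}\rho)=-z_i\rho$. For $d\ge2$, solving it for $\nabla\rho$ requires derivatives of $G$, on which one usually has no information. The multivariate lower bounds of Kohatsu-Higa \cite{K}, Bally \cite{B} and Malliavin and E.~Nualart \cite{MN}, and the Riesz transform representations of \cite{MT,BC}, use at least two Malliavin derivatives. Recent work of Zhang \cite{Zh} concerns boundedness of densities under fractional differentiability. With one derivative, the criterion of Bouleau and Hirsch \cite{BH} gives the existence of a density, but no estimate. We know of no earlier extension of (\ref{NVformula}) to $d\ge2$ under first-order assumptions.

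\medskip
We now describe our setting. Let $X$ be an isonormal Gaussian process over a real separable Hilbert space $\HH$, and let $Z=(Z_1,\ldots,Z_d)$ be centered with components in $\D^{1,2d}$. Set
\begin{equation}\label{Gamma}
U_i=-DL^{-1}Z_i,\qquad\Gamma_{ij}=\langle U_i,DZ_j\rangle .
\end{equation}
The operator $L^{-1}$ gains two derivatives. So each $U_i$ is differentiable, and the Lie brackets $[U_i,U_j]$ make sense although $Z$ has only one derivative. Write $M^{i\to x}$ for the matrix $M$ with its $i$th row replaced by $x$. Define a random vector $R\in\R^d$ by
\begin{equation}\label{R}
x\cdot R=\sum_{i<j}\det\Gamma^{\,i\to x,\ j\to B_{ij}}\quad(x\in\R^d),\qquad B_{ij}=\big(\langle[U_i,U_j],DZ_l\rangle\big)_{1\le l\le d}.
\end{equation}
Thus $R=0$ if $d=1$, and $R=(\langle[U_1,U_2],DZ_2\rangle,-\langle[U_1,U_2],DZ_1\rangle)$ if $d=2$. With $\adj\Gamma$ the adjugate matrix, let
\begin{equation}\label{gh}
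g(z)=E(\det\Gamma\,|\,Z=z),\qquad h(z)=E\big((\adj\Gamma)Z-R\,\big|\,Z=z\big).
\end{equation}
Our main result, Theorem \ref{main}, states that $Z$ has a density as soon as $g(Z)\neq0$. If $h/g$ is also locally bounded, then
\begin{equation}\label{formula}
\rho(z)=\frac{c_Z}{g(z)}\exp\Big(-\int_0^1\frac{z\cdot h(tz)}{g(tz)}\,dt\Big),\qquad c_Z=\frac1{\omega_d}E\Big(\frac{Z\cdot h(Z)}{|Z|^d}\Big),
\end{equation}
where $\omega_d$ is the area of the unit sphere of $\R^d$ and $\omega_1=2$. For $d=1$ we have $h(z)=z$ and $c_Z=E|Z|/2$, so the formula and the space $\D^{1,2}$ are exactly those of \cite{NV}. In Theorem \ref{gauss} we deduce (\ref{bounds}) for every vector with bounded derivative such that $g$ is bounded below by a positive constant.

The main point is to take the determinant \emph{before} conditioning. The second derivatives of $Z$ then cancel in the integration by parts. This cancellation is a form of Piola's classical identity for cofactors. In geometric terms, we push forward $U_1\wedge\cdots\wedge U_d$ by $Z$, and use the fact that a normal current of top dimension is a function of bounded variation \cite{Fed}.

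One might hope that two-sided bounds on the matrix $G$ would be enough, as they are for $d=1$. They are not. Proposition \ref{ce1} gives a planar vector with $G$ bounded and uniformly positive definite, and with unbounded density. Theorem \ref{ce2} shows that even an almost sure bound $\|\Gamma-I\|\le\eta$ gives no upper bound on the density, however small $\eta$ is. Its proof adapts Kozhevnikov's construction \cite{Koz} of rough level sets in the Heisenberg group.

Section 2 collects the tools from Malliavin calculus. Section 3 contains the density formula, the estimates and the examples, and Section 4 the two counterexamples.

\section{Tools from Malliavin calculus}

Our reference is \cite[Chapter 1]{N}. We write $D$ for the derivative, $\delta$ for its adjoint, $L=-\delta D$ for the Ornstein--Uhlenbeck generator, $L^{-1}$ for its pseudo-inverse and $(T_u)$ for its semigroup. For matrices, $\|\cdot\|$ is the operator norm. The derivative of a scalar or vector valued functional $F$ in a direction $k\in\HH$, possibly random, is denoted by $D_kF$. Thus the $i$th row of $\Gamma$ is $D_{U_i}Z$.

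The bracket of $u,v\in\D^{1,p}(\HH)$ is $[u,v]=D_uv-D_vu$. For smooth cylindrical $u$, $v$ and $F$,
\begin{equation}\label{rules}
D_uD_vF-D_vD_uF=D_{[u,v]}F,\qquad\delta(Fu)=F\delta(u)-D_uF .
\end{equation}

Let $1<p<\infty$. By Meyer's inequalities and the multiplier theorem \cite[Sections 1.4--1.5]{N}, the maps
\begin{equation}\label{Meyer}
\delta:\D^{1,p}(\HH)\to L^p(\Omega),\qquad DL^{-1}:L^p(\Omega)\to\D^{1,p}(\HH)
\end{equation}
are continuous. In particular $U_i\in\D^{1,2d}(\HH)$ in (\ref{Gamma}), and $\delta(U_i)=Z_i$. An element of $\D^{1,2}$ with bounded derivative belongs to every $\D^{1,p}$.

Let $X'$ be an independent copy of $X$, with expectation $E'$, and let $X_u=e^{-u}X+\sqrt{1-e^{-2u}}X'$. For $\Phi=\Phi(X)\in L^2(\Omega;\HH)$, Mehler's formula and Gaussian integration by parts give
\begin{equation}\label{Mehler}
T_u\Phi=E'\Phi(X_u),\qquad D_kT_u\Phi=\frac{e^{-u}}{\sqrt{1-e^{-2u}}}\,E'\big(X'(k)\Phi(X_u)\big)\quad(k\in\HH,\ u>0).
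\end{equation}
Finally, for $F\in\D^{1,2}$ (see \cite{NP,NV}),
\begin{equation}\label{resolvent}
-DL^{-1}F=\int_0^\infty e^{-u}\,T_u(DF)\,du .
\end{equation}

\section{Density estimates in dimension $d$}

Throughout this section, $Z$ is centered with components in $\D^{1,2d}$, and $\Gamma,R,g,h$ are defined by (\ref{Gamma})--(\ref{gh}). Their integrability is checked in Step 2 below.

\subsection{The formula and its consequences}

\begin{thm}\label{main}
Assume that $g(Z)\neq0$ almost surely.
\begin{enumerate}
\item[(i)] The vector $Z$ has a density $\rho$. The function $w=g\rho$ belongs to $W^{1,1}(\R^d)$, and almost everywhere
\begin{equation}\label{gradient}
\nabla w=-h\rho,\qquad w(z)=\frac1{\omega_d}E\Big(\frac{(Z-z)\cdot h(Z)}{|Z-z|^d}\Big).
\end{equation}
\item[(ii)] Assume also that, for each $r>0$, the ratio $h(Z)/g(Z)$ is essentially bounded on $\{|Z|\le r\}$. Then $\rho>0$ almost everywhere, $w$ has a locally Lipschitz version with no zero, $w(0)=c_Z$, and (\ref{formula}) holds for almost all $z\in\R^d$.
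\end{enumerate}
\end{thm}

\noindent\textit{Proof}. The first two steps do not use the assumption on $g$.

\medskip
\textit{Step 1: Cancellation of the second derivatives}. Let $F=(F_1,\ldots,F_d)$ and $u_1,\ldots,u_d$ be smooth and cylindrical, the $u_i$ being $\HH$-valued. Let $M$ be the matrix with rows $D_{u_i}F$. Fix $x\in\R^d$ and set
\[
a_i=\det M^{i\to x},\qquad W=\sum_ia_iu_i .
\]
By Cramer's rule, $D_WF=(\det M)\,x$. By (\ref{rules}), $\delta(W)=\sum_ia_i\delta(u_i)-\sum_iD_{u_i}a_i$. Differentiating the determinants row by row, we find
\[
\sum_iD_{u_i}a_i=\sum_{i\neq j}\det M^{\,i\to x,\ j\to D_{u_i}D_{u_j}F}=\sum_{i<j}\det M^{\,i\to x,\ j\to D_{[u_i,u_j]}F}.
\]
For the last equality, exchange rows $i$ and $j$ in the term indexed by $(j,i)$, add it to the term indexed by $(i,j)$, and use (\ref{rules}).

Let $f\in C_b^1(\R^d)$, that is, $f$ and $\nabla f$ are bounded and continuous. The duality relation $E(D_Wf(F))=E(f(F)\delta(W))$ now reads
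\begin{equation}\label{smooth}
E\big(x\cdot\nabla f(F)\det M\big)=E\Big(f(F)\Big[\sum_i\delta(u_i)\det M^{i\to x}-\sum_{i<j}\det M^{\,i\to x,\ j\to D_{[u_i,u_j]}F}\Big]\Big).
\end{equation}
Only first derivatives of $F$ appear in this identity.

\medskip
\textit{Step 2: Passage to the limit}. Let $F_i\to Z_i$ in $\D^{1,2d}$ and $u_i\to U_i$ in $\D^{1,2d}(\HH)$. By (\ref{Meyer}), $\delta(u_i)\to Z_i$ in $L^{2d}$. The quantity $\det M$ is a bounded multilinear expression in $2d$ factors taken among the $u_i$ and $DF_j$. Each term in the square bracket of (\ref{smooth}) is a sum of bounded multilinear expressions in $2d-1$ factors taken among the $u_i$, $Du_i$, $\delta(u_i)$ and $DF_j$. All these factors converge in $L^{2d}$, so by H\"older's inequality all the expressions converge in $L^1$. In particular $\det\Gamma$, $(\adj\Gamma)Z$ and $R$ are integrable.

Moreover $f(F)$ and $\nabla f(F)$ are bounded and converge in probability. Since $\sum_iZ_i\det\Gamma^{i\to x}=x\cdot(\adj\Gamma)Z$, we obtain after conditioning on $Z$
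\begin{equation}\label{ibp}
E\big(g(Z)\nabla f(Z)\big)=E\big(f(Z)h(Z)\big)\qquad\text{for all }f\in C_b^1(\R^d).
\end{equation}

\textit{Step 3: Proof of (i)}. Let $\mu$ be the law of $Z$ and let $\nu=g\mu$, a finite signed measure. By (\ref{ibp}), the distributional gradient of $\nu$ is the finite measure $-h\mu$. Hence the translate of $\nu$ by $y$ differs from $\nu$ by at most $|y|\,E|h(Z)|$ in total variation. The mollifications of $\nu$ therefore converge to $\nu$ in total variation, so $\nu$ is absolutely continuous.

As $g\ne0$ $\mu$-almost everywhere, $\mu$ is absolutely continuous too. Thus $w=g\rho\in W^{1,1}$ and $\nabla w=-h\rho$. The second identity in (\ref{gradient}) is the usual representation of a $W^{1,1}$ function,
\[
w(z)=\frac1{\omega_d}\int_{\R^d}\frac{(z-y)\cdot\nabla w(y)}{|z-y|^d}\,dy\quad\text{for almost all }z .
\]

\textit{Step 4: Positivity}. Under the assumption of (ii), there is a constant $M_r$ such that $|\nabla w|\le M_r|w|$ almost everywhere on the ball $B_r=\{|z|<r\}$; both sides vanish where $\rho=0$. For $\eps>0$, the gradient of $\log(|w|+\eps)$ is then bounded by $M_r$ on $B_r$. It follows that
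\[
|w(y)|+\eps\le e^{2rM_r}\big(|w(z)|+\eps\big)\quad\text{for almost all }y,z\in B_r .
\]
Let $\eps\to0$. Since $w$ is not identically zero, $|w|$ lies between two positive constants on every large ball. Hence $\nabla w$ is locally bounded, and $w$ has a locally Lipschitz version with no zero. In particular $\rho>0$ and $\nabla\log|w|=-h/g$ almost everywhere.

\medskip
\textit{Step 5: Proof of (\ref{formula})}. By Rademacher's and Fubini's theorems, for almost every unit vector $\theta$ we have $\frac{d}{dr}\log|w(r\theta)|=-\theta\cdot h(r\theta)/g(r\theta)$ for almost all $r>0$. Integrating from $0$ gives (\ref{formula}) with $w(0)$ in place of $c_Z$.

Since $w\in W^{1,1}$, we also have $w(r\theta)\to0$ as $r\to\infty$ for almost every $\theta$. Thus $w(0)=\int_0^\infty\theta\cdot h(r\theta)\rho(r\theta)\,dr$. Integration over $\theta$ yields
\[
\omega_d\,w(0)=\int_{\R^d}\frac{z\cdot h(z)}{|z|^d}\,\rho(z)\,dz .
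\]
This integral converges absolutely, because $h\rho$ is integrable and locally bounded. So $w(0)=c_Z$. \qed

\begin{rem}\rm
For $d=1$, the hypothesis $g(Z)\ge\sigma_{\min}^2$ of \cite{NV} implies that of (ii). Under the sole assumption $g(Z)>0$, (\ref{gradient}) gives $w(z)=E(Z\mathbf 1_{\{Z>z\}})$, which is positive inside the support. Integrating $w'/w=-z/g$ there gives the published form of (\ref{NVformula}). For $d\ge2$ we do not claim that $g(Z)\neq0$ is necessary for the existence of a density.
\end{rem}

The next corollary involves only conditional expectations. For $d=1$ one has $A=1/g$ and $\beta=0$, and it reduces to the general form of (\ref{NVbounds}) proved in \cite{NV}.

\begin{cor}
Let $A(Z)=E(\adj\Gamma\,|\,Z)/g(Z)$. Assume that, almost surely, $0<g_{\min}\le g(Z)\le g_{\max}$, $|E(R\,|\,Z)|\le\beta g(Z)$, $\|A(Z)\|\le\sigma_{\min}^{-2}$, and $v\cdot A(Z)v\ge\sigma_{\max}^{-2}|v|^2$ for all $v\in\R^d$. Then, almost everywhere,
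\[
\frac{c_Z}{g_{\max}}\exp\Big(-\frac{|z|^2}{2\sigma_{\min}^2}-\beta|z|\Big)\le\rho(z)\le\frac{c_Z}{g_{\min}}\exp\Big(-\frac{|z|^2}{2\sigma_{\max}^2}+\beta|z|\Big).
\]
\end{cor}

\noindent\textit{Proof}. We have $|h(z)/g(z)-A(z)z|\le\beta$. So Theorem \ref{main}(ii) applies, and we insert the bounds in (\ref{formula}). \qed

When $DZ$ is bounded, no assumption on the brackets is needed.

\begin{thm}\label{gauss}
Let $Z$ be centered with components in $\D^{1,2}$, and let $\sigma>0$ and $\kappa\in(0,1]$. Assume that, almost surely,
\begin{equation}\label{hyp}
\Big\|\sum_iv_iDZ_i\Big\|\le\sigma|v|\ \text{ for all }v\in\R^d,\qquad\text{and}\qquad g(Z)\ge\kappa\sigma^{2d}.
\end{equation}
Then $Z$ has a density, which is given by (\ref{formula}) and satisfies (\ref{bounds}) with $C=C(d,\kappa)$.

The second condition in (\ref{hyp}) holds with $\kappa=(\sigma_{\min}/\sigma)^{2d}$ if, almost surely, $v\cdot\Gamma v\ge\sigma_{\min}^2|v|^2$ for all $v$, where $\sigma_{\min}>0$. In that case the term $|z|^2/(2\kappa\sigma^2)$ in (\ref{bounds}) may be replaced by $|z|^2/(2\sigma_{\min}^2)$.
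\end{thm}

\noindent\textit{Proof}. By scaling we take $\sigma=1$. Put $\beta=d(d-1)$, and let $C$ denote constants depending only on $d$ and $\kappa$.

\medskip
\textit{Step 1: Bounds on $g$ and $h$}. By (\ref{Mehler}) and (\ref{resolvent}), $\|\sum v_iU_i\|\le|v|$. Hence $\|\Gamma\|\le1$, and so $\|\adj\Gamma\|\le1$ and $\kappa\le g\le1$. The same two formulas give
\[
\|D_kU_i\|\le E'|X'(k)|\int_0^\infty\frac{e^{-2u}\,du}{\sqrt{1-e^{-2u}}}\le\|k\| .
\]
Letting $k$ run over a countable dense set, we see that almost surely this holds for all $k\in\HH$ at once. Therefore $\|[U_i,U_j]\|\le2$ and $|B_{ij}|\le2$. The rows of $\Gamma$ have length at most $1$, so Hadamard's inequality in (\ref{R}) gives $|R|\le\beta$.

Thus $|h(z)|\le|z|+\beta$. Theorem \ref{main}(ii) applies, and
\begin{equation}\label{harnack}
|\nabla\log w(z)|\le\frac{|z|+\beta}{\kappa},\qquad\kappa\rho\le w\le\rho .
\end{equation}

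\textit{Step 2: The lower bound}. We have $E|Z|^2=E(\operatorname{tr}\Gamma)\le d$, so $P(|Z|\le2\sqrt d)\ge3/4$. The integral of $w$ over $\{|z|\le2\sqrt d\}$ is therefore between $3\kappa/4$ and $1$. By (\ref{harnack}), $C^{-1}\le w\le C$ on this ball. Integrating (\ref{harnack}) along rays, we get
\[
\rho(z)\ge w(z)\ge C^{-1}\exp\Big(-\frac{|z|^2}{2\kappa}-\frac{\beta|z|}{\kappa}\Big).
\]

\textit{Step 3: A tail estimate}. We use here the one-dimensional argument of \cite{NV}. Let $\theta$ be a unit vector, let $p$ be the density of $F=\theta\cdot Z$, and let $\varphi(t)=E(F\mathbf 1_{\{F>t\}})$. Identity (\ref{ibp}) for the real variable $F$ gives $\varphi=g_Fp$ almost everywhere, where $g_F(F)=E(\theta\cdot\Gamma\theta\,|\,F)\le1$. Hence $\varphi'(t)=-tp(t)\le-t\varphi(t)$ for almost all $t>0$. Since $\varphi(0)\le E|F|\le1$,
\begin{equation}\label{tail}
P(\theta\cdot Z>t)\le\frac{\varphi(t)}{t}\le\frac1t\,e^{-t^2/2},\qquad t>0 .
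\end{equation}

\textit{Step 4: The upper bound}. For $|z|\le2$, the bound follows from $w\le C$. For $|z|>2$, let $\theta=z/|z|$ and $r=1/|z|$. By (\ref{harnack}), $w\ge w(z)/C$ on the open ball of center $z$ and radius $r$. This ball lies in the half-space $\{y:\theta\cdot y>|z|-r\}$. By (\ref{tail}),
\[
w(z)\,r^d\le C\,P(\theta\cdot Z>|z|-r)\le C\,|z|^{-1}e^{-|z|^2/2}.
\]
As $\rho\le w/\kappa$, this completes the proof of (\ref{bounds}).

\medskip
\textit{Step 5: The elliptic case}. If $v\cdot\Gamma v\ge\sigma_{\min}^2|v|^2$ for all $v$, the singular values of $\Gamma$ are at least $\sigma_{\min}^2$. Also $\det\Gamma>0$, since the segment from $I$ to $\Gamma$ consists of invertible matrices. Hence $\det\Gamma\ge\sigma_{\min}^{2d}$ and $\|\adj\Gamma\|\le\sigma_{\min}^{-2}\det\Gamma$. It follows that $|\nabla\log w(z)|\le|z|/\sigma_{\min}^2+\beta/\kappa$, and we use this along rays in Step 2. \qed

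Gaussian vectors show that the coefficients $1/(2\sigma^2)$ and $1/(2\sigma_{\min}^2)$ cannot be improved. We do not know whether the linear term and the polynomial factor in (\ref{bounds}) are needed.

Identity (\ref{ibp}) also gives a multivariate counterpart of the normal approximation bound of \cite{NP}. It holds in total variation and needs no non-degeneracy.

\begin{cor}
Let $Z$ be centered with components in $\D^{1,2d}$, and let $N$ be a standard Gaussian vector in $\R^d$. For every Borel set $B$,
\[
|P(Z\in B)-P(N\in B)|\le E|1-g(Z)|+\sqrt{\pi/8}\;E|h(Z)-g(Z)Z| .
\]
\end{cor}

\noindent\textit{Proof}. Let $f\in C_c^\infty(\R^d)$ with $0\le f\le1$, and put $\bar f=f-Ef(N)$. Let $(P_u)$ be the Ornstein--Uhlenbeck semigroup on $\R^d$, and let $V=-\int_0^\infty\nabla P_uf\,du$. The components of $V$ are in $C_b^1$, and $\operatorname{div}V(z)-z\cdot V(z)=\bar f(z)$. As in (\ref{Mehler}), $|\nabla P_uf|\le(2\pi)^{-1/2}e^{-u}(1-e^{-2u})^{-1/2}$, so that $|V|\le\sqrt{\pi/8}$. By (\ref{ibp}),
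\[
E\bar f(Z)=E\big((1-g(Z))\bar f(Z)\big)+E\big(V(Z)\cdot(h(Z)-g(Z)Z)\big).
\]
Since $|\bar f|\le1$, the bound holds for $|E\bar f(Z)|$. It extends to open sets by monotone approximation, and to Borel sets by regularity. \qed

\subsection{A criterion and two examples}\label{examples}

Because the determinant is multilinear, (\ref{hyp}) can often be checked without computing $L^{-1}$.

\begin{prop}\label{convex}
Let $Z$ be centered with components in $\D^{1,2}$. Let $\mathcal K_1,\ldots,\mathcal K_d$ be bounded subsets of $\HH$ such that $DZ_i$ lies almost surely in the closed convex hull of $\mathcal K_i$. Assume that
\[
\Delta:=\inf_{k_i,l_i\in\mathcal K_i}\det\big(\langle k_i,l_j\rangle\big)>0 .
\]
Then (\ref{hyp}) holds with $\sigma^2=\sup_{k_i\in\mathcal K_i}\|(\langle k_i,k_j\rangle)\|$ and $\kappa=\Delta/\sigma^{2d}$.
\end{prop}

\noindent\textit{Proof}. The first condition follows from the convexity of the norm. By (\ref{Mehler}) and (\ref{resolvent}), $U_i$ is an average of values of $DZ_i$, so it also lies in the closed convex hull of $\mathcal K_i$. Now $\det\Gamma$ is continuous and linear in each of $U_1,\ldots,U_d,DZ_1,\ldots,DZ_d$. Hence $\det\Gamma\ge\Delta$. \qed

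\subsubsection{First example: several maxima, proof of Proposition \ref{maxprop}}

Write $Y_t=X(k_t)$, so that $K(s,t)=\langle k_s,k_t\rangle$, and let $\mathcal K_i=\{k_t:t\in S_i\}$. Given a dense sequence $(t_j)$ in $S_i$, the variables $F_n=n^{-1}\log\sum_{j\le n}\exp(nY_{t_j})$ converge in $L^2$ to $\max_{S_i}Y$. Each $DF_n$ lies in the convex hull of $\mathcal K_i$, which is bounded. By \cite[Lemma 1.2.3]{N}, $Z_i\in\D^{1,2}$ and $DF_n\to DZ_i$ weakly in $L^2(\Omega;\HH)$. Closed convex sets are weakly closed, so $DZ_i$ lies almost surely in the closed convex hull of $\mathcal K_i$. Proposition \ref{convex} and Theorem \ref{gauss} now give Proposition \ref{maxprop}. \qed

\begin{cor}
The vector (\ref{maxima}) has a density satisfying (\ref{bounds}) in each of the following cases.
\begin{enumerate}
\item[(a)] $K(s,t)=e^{-(s-t)^2}$, and the $S_i$ are pairwise disjoint compact intervals.
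\item[(b)] $Y$ is a fractional Brownian motion with Hurst index $H\in(0,1)$, and the $S_i$ are short enough intervals around $d$ given distinct positive times.
\item[(c)] $Y$ is as in (b), and $S_i=[\lambda^ia,\lambda^ib]$, where $0<a<b$ and $\lambda$ is large enough.
\end{enumerate}
\end{cor}

\noindent\textit{Proof}. We check (\ref{TP}). Case (a) follows by compactness from the classical inequality $\det(e^{2s_it_j})>0$ for $s_1<\cdots<s_d$ and $t_1<\cdots<t_d$; see \cite{Kar}. Case (b) follows by continuity, since the covariance matrix at distinct positive times is positive definite. In case (c), the matrix $(\lambda^{-(i+j)H}K(s_i,t_j))$ has diagonal entries in $[a^{2H}/2,b^{2H}]$. Its other entries tend to zero uniformly as $\lambda\to\infty$, because $K(1,t)=O(1+t^{2H-1})=o(t^H)$ as $t\to\infty$. \qed

\subsubsection{Second example: several integral functionals}

Keep the assumptions and the constants $\sigma,\kappa$ of Proposition \ref{maxprop}. Let $\mu_i$ be a probability measure on $S_i$, and let $f_i\in C^1(\R)$ satisfy $0<a\le f_i'\le b$. Define $Z_i$ by centering $\int f_i(Y_t)\,\mu_i(dt)$. Then $DZ_i=\int f_i'(Y_t)k_t\,\mu_i(dt)$, and Proposition \ref{convex} applies with $\mathcal K_i=\{\lambda k_t:\lambda\in[a,b],\ t\in S_i\}$. The density of $Z$ therefore satisfies (\ref{bounds}), with $\sigma$ and $\kappa$ replaced by $b\sigma$ and $(a/b)^{2d}\kappa$.

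\section{Counterexamples}

We work with $d=2$. Adding independent standard Gaussian coordinates gives examples for every $d\ge2$.

\subsection{Bounds on the conditional matrix}

\begin{prop}\label{ce1}
There exist a centered planar vector $Z$, with components in every $\D^{1,p}$, and constants $0<c<C$, such that $E(\Gamma\,|\,Z)$ is symmetric, $cI\le E(\Gamma\,|\,Z)\le CI$ almost surely, and $\rho(z)\to\infty$ as $z\to0$.
\end{prop}

\noindent\textit{Proof}. Let the entries of a $2\times2$ matrix $M$ and of a vector $N\in\R^2$ be independent standard Gaussian variables. Put $\psi(y)=y/\max(1,|y|)$ and $Z=M\psi(N)$. Then $-L^{-1}Z=M\chi(N)$, where $\chi=\int_0^\infty e^{-u}P_u\psi\,du$. Hence
\[
\Gamma=(\chi\cdot\psi)(N)\,I+M\,\nabla\chi(N)\,\nabla\psi(N)\,M^T .
\]
The matrix $\nabla\psi$ is symmetric, lies between $0$ and $I$, and equals $I$ on the unit disc. So $\nabla\chi=\int_0^\infty e^{-2u}P_u\nabla\psi\,du$ lies between $0$ and $I/2$, and is at least $cI$ on the unit disc for some $c>0$. By symmetry $\chi(y)=k(|y|)\,y/|y|$, where $0\le k'\le1/2$ and $c\min(r,1)\le k(r)\le\min(r/2,1)$.

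Write $N=r\theta$ with $|\theta|=1$, and let $m=\min(r,1)$. Then $M\theta=Z/m$, while $M\theta^\perp$ is standard Gaussian and independent of $(N,Z)$. Therefore
\[
E(\Gamma\,|\,N,Z)=k(r)\,m\,(1+r^{-2})\,I+\mathbf 1_{\{r<1\}}\,k'(r)\,r^{-2}\,ZZ^T .
\]
The coefficient of $I$ lies in $[c,2]$, and the last term is non-negative. The pair $(Z,r)$ has density $(2\pi m^2)^{-1}e^{-|z|^2/(2m^2)}\,re^{-r^2/2}$, so
\[
E\big(\mathbf 1_{\{r<1\}}r^{-2}|Z|^2\,\big|\,Z=z\big)\le\frac{\int_0^1|z|^2r^{-3}e^{-|z|^2/(2r^2)}\,dr}{e^{-|z|^2/2}\int_1^\infty re^{-r^2/2}\,dr}=\sqrt e .
\]
This proves the bounds on $E(\Gamma\,|\,Z)$. Finally, $\rho(z)\ge(2\pi\sqrt e)^{-1}\int_0^1r^{-1}e^{-|z|^2/(2r^2)}\,dr$, which tends to infinity as $z\to0$. \qed

\subsection{Almost sure bounds on the matrix}

The next result shows that the bound on $DZ$ in Theorem \ref{gauss} cannot be replaced by bounds on $\Gamma$ alone.

\begin{thm}\label{ce2}
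Let $\eta\in(0,1)$ and $\Lambda>0$. There is a centered planar vector $Z$, a smooth function with bounded derivatives of four independent standard Gaussian variables, such that $\|\Gamma-I\|\le\eta$ almost surely and the density of $Z$ satisfies $\|\rho\|_\infty\ge\Lambda$.
\end{thm}

\noindent\textit{Proof}. We fix a small $\eps>0$ and an integer $n\ge1$. The letter $C$ and the symbol $O(\cdot)$ refer to absolute constants.

We use the Heisenberg group $\mathbb H=\R^2\times\R$; see \cite{CDPT}. Its product is $(\zeta,s)(\zeta',s')=(\zeta+\zeta',s+s'+\frac12\zeta\times\zeta')$, where $(x,y)\times(x',y')=xy'-yx'$. The gauge $\|(\zeta,s)\|=(|\zeta|^4+16s^2)^{1/4}$ defines a left-invariant metric $\dist(p,p')=\|p^{-1}p'\|$. Balls of radius $r$ have Lebesgue measure $c_0r^4$. The derivatives of a smooth function along the left-invariant fields $\mathcal X=\partial_x-\frac y2\partial_s$ and $\mathcal Y=\partial_y+\frac x2\partial_s$ are bounded by its Lipschitz constant for this metric.

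\medskip
\textit{Step 1: A long, almost vertical curve}. As in \cite{Koz}, we lift a lacunary series. Let $\gamma_k(u)=\eps2^{-k}(\cos4^ku,\sin4^ku)$, $\gamma=\sum_{k=1}^n\gamma_k$, and
\[
p(u)=\Big(\gamma(u),\ \frac12\int_0^u\gamma\times\gamma'-\Big(1+\frac{n\eps^2}2\Big)u\Big),\qquad0\le u\le1 .
\]
Fix $u<v$ and let $\ell=v-u$. Let $m$ be the number of $k\in\{1,\ldots,n\}$ with $4^k\ell\le1$. Split $\gamma=\gamma_{\rm lo}+\gamma_{\rm hi}$, where $\gamma_{\rm lo}=\sum_{k\le m}\gamma_k$. We have $|\gamma_{\rm lo}'|\le2\eps\ell^{-1/2}$ and $\sum_{m<k\le n}2^{-k}\le2\ell^{1/2}$. Hence $|\gamma_{\rm hi}|\le2\eps\ell^{1/2}$, and
\begin{equation}\label{holder}
|\gamma-\gamma(u)|\le6\eps\ell^{1/2}\quad\text{on }[u,v].
\end{equation}
Write
\[
\int_u^v(\gamma-\gamma(u))\times\gamma'=\int_u^v(\gamma-\gamma(u))\times\gamma_{\rm lo}'+\int_u^v(\gamma_{\rm lo}-\gamma(u))\times\gamma_{\rm hi}'+\int_u^v\gamma_{\rm hi}\times\gamma_{\rm hi}' .
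\]
The first term on the right is $O(\eps^2\ell)$. So is the second, after an integration by parts. For the third, note that $(\gamma_j\times\gamma_k')(\tau)=\eps^22^{k-j}\cos((4^k-4^j)\tau)$. The terms with $j=k$ contribute $(n-m)\eps^2\ell$. A term with $j\ne k$ contributes at most $\frac83\eps^22^{-j-k}$ in absolute value, and these sum to $O(\eps^2\ell)$.

The last coordinate of $p(u)^{-1}p(v)$ is therefore
\[
\frac12\int_u^v(\gamma-\gamma(u))\times\gamma'-\Big(1+\frac{n\eps^2}2\Big)\ell=-\ell\Big(1+\frac{m\eps^2}2+O(\eps^2)\Big).
\]
Since $m\ell\le1$ and $|\gamma|\le\eps$, the curve stays in a fixed ball, independent of $\eps$ and $n$. For small $\eps$ we also get
\begin{equation}\label{sep}
\dist(p(u),p(v))^2\ge2\ell\,(1+m\eps^2).
\end{equation}

\textit{Step 2: A map that is small on a large set}. By (\ref{holder}) and (\ref{sep}), the map $p(u)\mapsto-\gamma(u)$ is $C\eps$-Lipschitz on the curve. Extend each coordinate to $\mathbb H$ with the same Lipschitz constant, and truncate it at $\pm\eps$. Call the result $b_0$.

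Let $N=n4^n$ and $r=\frac12\eps\sqrt{n/N}$. The points $p(j/N)$, $1\le j\le N$, are at mutual distance at least $2r$. Indeed, if $\ell\le4^{-n}$ then $m=n$, and the right side of (\ref{sep}) is at least $2n\eps^2/N$. Otherwise it is at least $2\cdot4^{-n}=2n/N$. The union $\mathcal O$ of the open balls of radius $r$ around these points thus has measure
\begin{equation}\label{volume}
c_0Nr^4=\tfrac14c_0\,\eps^2n\,r^2 .
\end{equation}
The function $\zeta+b_0(\zeta,s)$ vanishes at the centers. So its norm is at most $r+C\eps r\le2r$ on $\mathcal O$.

Now let $b(p)=\int\phi(p')\,b_0(p'^{-1}p)\,dp'$, where $\phi$ is a smooth probability density with small support around the identity. Then $b$ is smooth and, by left invariance, $C\eps$-Lipschitz. If the support of $\phi$ is small enough,
\begin{equation}\label{b}
|b|+|\mathcal Xb|+|\mathcal Yb|\le C\eps\ \text{ on }\mathbb H,\qquad|\zeta+b|\le3r\ \text{ on }\mathcal O .
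\end{equation}

\textit{Step 3: A vector with Heisenberg geometry}. Denote the first three Gaussian coordinates by $(x,y,t)$, and identify this point with $(\zeta,s)=((x,y),\,t/\eps-xy/2)\in\mathbb H$. In the coordinates $(x,y,t)$ we have $\mathcal X=\partial_x$ and $\mathcal Y=\partial_y+\eps x\,\partial_t$. Also $dx\,dy\,dt=\eps\,d\zeta\,ds$.

Fix $\chi\in C_c^\infty(\mathbb H)$, independent of $\eps$ and $n$, and equal to $1$ on $\mathcal O$. In the coordinates $(x,y,t)$, its support lies in a fixed open Euclidean ball $B$. Fix $f\in C_c^\infty(\R^3)$ with $f=xt$ on $B$, and set
\[
V=(x,\ y+\eps f),\qquad Z^0=-LV .
\]
The vector $Z^0$ is centered, its vector fields (\ref{Gamma}) are $U_i^0=\nabla V_i$, and its matrix is $\Gamma^0=I+O(\eps)$. On $B$,
\[
U_1^0=\mathcal X,\qquad U_2^0=\mathcal Y+\eps t\,\mathcal X,\qquad Z^0=\zeta+e\quad\text{with }e=(0,2\eps xt).
\]
Let $a=\chi\,(b-e)$, a smooth compactly supported map. By (\ref{b}),
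\begin{equation}\label{a}
|a|+|D_{U_1^0}a|+|D_{U_2^0}a|\le C\eps\ \text{ everywhere},\qquad|Z^0+a|\le3r\ \text{ on }\mathcal O .
\end{equation}

\textit{Step 4: Hiding the perturbation from $L^{-1}$}. Let $\psi$ be smooth, odd and $2\pi$-periodic, with $|\psi|\le1$ and $\psi=1$ on $[\pi/4,3\pi/4]$. With $X_4$ the fourth Gaussian coordinate and $q$ large, put
\[
\xi=\psi(qX_4),\qquad\xi'=q\psi'(qX_4),\qquad Z=Z^0+\xi a .
\]
Then $Z$ is centered. The Fourier series of $\psi$ has no constant term, so Mehler's formula gives
\[
|T_u\xi|+q^{-1}|T_u\xi'|\le Ce^{-q^2(1-e^{-u})/2},\qquad\text{and}\qquad\int_0^\infty e^{-u}e^{-q^2(1-e^{-u})/2}\,du\le\frac2{q^2}.
\]
The semigroup factorizes over independent coordinates. By (\ref{resolvent}),
\[
U_i-U_i^0=\int_0^\infty e^{-u}\big(T_u\xi\;T_u\nabla a_i,\ T_u\xi'\;T_ua_i\big)\,du\in\R^3\times\R .
\]
Its first three coordinates are $O(\|\nabla a\|_\infty q^{-2})$, and its last one is $O(\eps/q)$. On the other hand, $DZ_j=(\nabla Z_j^0+\xi\nabla a_j,\ \xi'a_j)$. Its first three coordinates are bounded uniformly in $q$, and its last one is $O(\eps q)$. Since $U_i^0$ has no fourth coordinate,
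\[
\Gamma_{ij}=\Gamma^0_{ij}+\xi\,D_{U_i^0}a_j+O(\eps^2)+o(1),
\]
where $o(1)$ tends to zero uniformly on $\R^4$ as $q\to\infty$, with $a$ fixed. By (\ref{a}), $\|\Gamma-I\|\le C\eps$ for large $q$.

\medskip
\textit{Step 5: Conclusion}. Choose $\eps$ so that $C\eps\le\eta$. Then $\det\Gamma>0$, and $Z$ has a density by Theorem \ref{main}. For large $q$ we have $P(\xi=1)\ge1/5$. The Gaussian density is bounded below on $B$, so (\ref{volume}) and (\ref{a}) give
\[
P(|Z|\le3r)\ge\tfrac15\,P\big((x,y,t)\in\mathcal O\big)\ge C^{-1}\eps^3n\,r^2 .
\]
Hence $\|\rho\|_\infty\ge C^{-1}\eps^3n$. It remains to choose $n$ large, and then $q$. \qed

\begin{thebibliography}{99}

\bibitem{AMV} H. Airault, P. Malliavin and F. Viens. Stokes formula on the Wiener space and $n$-dimensional Nourdin--Peccati analysis. \textit{J. Funct. Anal.} 258 (2010).

\bibitem{B} V. Bally. Lower bounds for the density of locally elliptic It\^o processes. \textit{Ann. Probab.} 34 (2006).

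\bibitem{BC} V. Bally and L. Caramellino. Riesz transform and integration by parts formulas for random variables. \textit{Stochastic Process. Appl.} 121 (2011).

\bibitem{BH} N. Bouleau and F. Hirsch. \textit{Dirichlet Forms and Analysis on Wiener Space}. De Gruyter, 1991.

\bibitem{CDPT} L. Capogna, D. Danielli, S. Pauls and J. Tyson. \textit{An Introduction to the Heisenberg Group and the Sub-Riemannian Isoperimetric Problem}. Birkh\"auser, 2007.

\bibitem{Dung} N. T. Dung. Gaussian lower bounds for the density via Malliavin calculus. \textit{C. R. Math.} 358 (2020), 79--87.

\bibitem{Fed} H. Federer. \textit{Geometric Measure Theory}. Springer, 1969.

\bibitem{Kar} S. Karlin. \textit{Total Positivity}, Vol. I. Stanford University Press, 1968.

\bibitem{K} A. Kohatsu-Higa. Lower bounds for densities of uniformly elliptic random variables on Wiener space. \textit{Probab. Theory Related Fields} 126 (2003).

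\bibitem{Koz} A. Kozhevnikov. Rugosit\'e des lignes de niveau des applications diff\'erentiables sur le groupe d'Heisenberg. arXiv:1110.3634.

\bibitem{MN} P. Malliavin and E. Nualart. Density minoration of a strongly non-degenerated random variable. \textit{J. Funct. Anal.} 256 (2009), 4197--4214.

\bibitem{MT} P. Malliavin and A. Thalmaier. \textit{Stochastic Calculus of Variations in Mathematical Finance}. Springer, 2006.

\bibitem{NP} I. Nourdin and G. Peccati. Stein's method on Wiener chaos. \textit{Probab. Theory Related Fields} 145 (2009).

\bibitem{NV} I. Nourdin and F. G. Viens. Density estimates and concentration inequalities with Malliavin calculus. arXiv:0808.2088. Published as: Density formula and concentration inequalities with Malliavin calculus. \textit{Electron. J. Probab.} 14 (2009), 2287--2309.

\bibitem{N} D. Nualart. \textit{The Malliavin Calculus and Related Topics}, second edition. Springer, 2006.

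\bibitem{NQ} D. Nualart and L. Quer-Sardanyons. Gaussian density estimates for solutions to quasi-linear stochastic partial differential equations. arXiv:0902.1849.

\bibitem{Zh} H. Zhang. Boundedness of the density of Wiener functionals with low regularity. arXiv:2610.33578.

\end{thebibliography}

\end{document}
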